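# Counting Always Informative Securities

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Chen, Ruberry, and Wortman Vaughan that a prediction market which is always informative on an event $E$ needs at least $\min(|E|,|\bar E|)-1$ linearly independent securities. The proof takes two linear relations among the payoffs and shows one trader the sign of their sum and another the sign of their difference. Its only prerequisite is that a homogeneous linear system with more unknowns than equations has a nonzero solution. We also find that the $-1$ can be removed and that the resulting bound is attained for every event.

## 1 INTRODUCTION

The organizer of a prediction market rarely knows who knows what. Suppose she wants to forecast whether two committees will reach the same decision, and offers one security that pays a dollar if they do. The decisions are independent fair coin flips, and each of two traders has learned one of them. Together the traders know the answer. Yet each values the security at fifty cents, and neither learns anything from the other's quote.

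Offering more securities can prevent this failure. Chen, Ruberry, and Wortman Vaughan [2] asked how many are needed to prevent it however the traders' information is arranged. Their answer, Theorem 4 of [2], is that a single event $E$ with complement $\bar E$ requires at least $\min(|E|,|\bar E|)-1$ linearly independent securities, which can be nearly half the number of states. We regard this as their main theorem, since it supports their headline finding that a market may have to price much more than its organizer cares about.

This paper studies always informative markets through one observation. If $w$ is an affine dependence among the states' payoff vectors, then under the prior proportional to $|w|$, learning the sign of $w$ changes the value of no security. We use it in three ways:

- In Section 4.2, we prove the lower bound of [2] at full strength and directly from the definitions.
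- In Section 4.3, we show that the minimum number of securities is exactly $\min(|E|,|\bar E|)$.
- In Section 4.4, we recover the companion result, Theorem 3 of [2], that the markets always informative on every event are the complete markets.

## 2 RELATED WORK

The partition model of information follows Aumann [1]. Geanakoplos and Polemarchakis [6] showed that agents who exchange posteriors can agree without pooling what they know, and the committee story is a version of their example. The same parity obstacle motivates the substitutes condition under which Frongillo, Neyman, and Waggoner [4] show that agreement implies accuracy.

Ostrovsky [7], building on DeMarzo and Skiadas [3], identified separability as the condition under which a security aggregates information in every equilibrium. He also showed that an Arrow-Debreu security is separable, and our upper bound is a vector version of that fact. Galanis and Mikhalishchev [5] classify the single securities that are separable under every information structure. Our concern is instead the number of securities needed for a given event.

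The closest work is [2], whose design problem is also treated in Chapter 6 of Ruberry's dissertation [9]. The proof in [2] is the only earlier proof of the lower bound known to us. The idea of hiding $E$ in the parity of two signals comes from that proof, and splitting an affine dependence by sign is the classical argument of Radon [8]. Our contribution is to obtain the prior and both signals from a single formula, which removes the intermediate constructions of [2], and to determine the exact bound.

## 3 THE MODEL

In this section, we recall the definitions of [2]. The trading mechanism motivates them but plays no part in the proofs.

### 3.1 Modeling Traders' Information

Let $\Omega$ be a finite set of states. A *signal structure* $\Pi=(\Pi_1,\dots,\Pi_n)$ gives each trader a partition of $\Omega$. In state $\omega$, trader $i$ learns the cell $\Pi_i(\omega)$ containing $\omega$. A trader *observes* a function on $\Omega$ if her cells are its level sets. The traders' pooled information is $\Pi(\omega)=\bigcap_i\Pi_i(\omega)$, and these sets form the *join* of $\Pi$.

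A market offers securities $\mathbf X=(x_1,\dots,x_m)$, where each $x_j:\Omega\to\mathbb R$ is a payoff function. The *rank* of $\mathbf X$ is the largest number of linearly independent securities among them. Under a distribution $P$, their values are $\mathbb E_P[\mathbf X]=\sum_\omega P(\omega)\mathbf X(\omega)$.

### 3.2 Informative Securities

Informativeness has two parts. The first asks that any consensus among the traders be correct.

**Definition 1** (Separability). *A vector $\vec v$ is a* consensus *for a distribution $P$ if $\mathbb E_P[\mathbf X\mid\Pi_i(\omega)]=\vec v$ for every trader $i$ and every $\omega$ with $P(\omega)>0$. The securities $\mathbf X$ are* separable *under $\Pi$ if, for every $P$ with a consensus $\vec v$, we have $\mathbb E_P[\mathbf X\mid\Pi(\omega)]=\vec v$ whenever $P(\omega)>0$.*

The second asks that correct values determine the probability of the event.

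**Definition 2** (Distinguishability). *The securities $\mathbf X$* distinguish *an event $E\subseteq\Omega$ under $\Pi$ if $\mathbb E_Q[\mathbf X]=\mathbb E_{Q'}[\mathbf X]$ implies $Q(E)=Q'(E)$ for all distributions $Q$ and $Q'$ that are each supported within some cell of the join.*

**Definition 3** (Always Informative). *The securities $\mathbf X$ are* always informative *on $E$ if they are separable and distinguish $E$ under every signal structure.*

## 4 SECURITY DESIGN

In this section we first describe signals that leave every security's value unchanged. We then use them to count the securities in an always informative market.

### 4.1 Dependences

A *dependence* is a function $w:\Omega\to\mathbb R$ satisfying

$$\sum_\omega w(\omega)=0\qquad\text{and}\qquad\sum_\omega w(\omega)\mathbf X(\omega)=0.\tag{1}$$

The dependences form a vector space. If $\mathbf X$ has rank $r$, then (1) amounts to $r+1$ homogeneous equations, so any $r+2$ states support a nonzero dependence.

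We take absolute values and signs state by state, with the convention $\operatorname{sgn}(0)=1$.

**Lemma 1.** *Let $w$ be a dependence such that $P=|w|$ sums to one. A trader with prior $P$ who observes $\operatorname{sgn}(w)$ has posterior $P+w$ or $P-w$, and in both cases values the securities at $\mathbb E_P[\mathbf X]$.*

*Proof.* The restriction of $P$ to the states with sign $\pm1$ is $(P\pm w)/2$. By the first equation in (1) it has mass $1/2$, so the posterior is $P\pm w$. By the second, $\mathbb E_{P\pm w}[\mathbf X]=\mathbb E_P[\mathbf X]$. $\square$

### 4.2 Always Informative Securities

When two dependences have disjoint supports, their sum and difference have the same absolute value. Lemma 1 then supplies two signals for the same prior.

**Theorem 1** (Chen, Ruberry, and Wortman Vaughan [2]). *If $\mathbf X$ is always informative on $E$, then its rank $r$ is at least $\min(|E|,|\bar E|)-1$.*

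*Proof.* Otherwise $E$ and $\bar E$ each have at least $r+2$ states. Choose nonzero dependences $a$ supported in $E$ and $b$ supported in $\bar E$, scaled so that $P=|a|+|b|$ sums to one. Let trader 1 observe $\operatorname{sgn}(a+b)$ and trader 2 observe $\operatorname{sgn}(a-b)$.

Since $|a+b|=|a-b|=P$, Lemma 1 shows that $\mathbb E_P[\mathbf X]$ is a consensus. By separability, $\mathbb E_P[\mathbf X\mid\Pi(\omega)]=\mathbb E_P[\mathbf X]$ whenever $P(\omega)>0$. But on the support of $P$, the two signs agree in $E$ and differ in $\bar E$. The pooled posterior therefore gives $E$ probability one where $a\ne0$ and probability zero where $b\neq0$. These posteriors value $\mathbf X$ equally, contradicting distinguishability. $\square$

Two traders with one bit each are enough. If the number of traders is fixed above two, the others can be told nothing.

For comparison, the proof in [2] reaches its counterexample in four stages. It invokes the argument of that paper's Proposition 1, which mixes a signed solution of a linear system with the uniform distribution to produce two distributions with equal expectations. It subtracts these, then splits and renormalizes the difference to make the supports disjoint. It repeats both stages on $\bar E$. Finally, it assembles the four resulting distributions into a prior and four signals, and computes the join.

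Working with dependences throughout makes that proposition and the intermediate distributions unnecessary. The only fact to check about the two signals is that $a+b$ and $a-b$ are again dependences.

**Example 1.** *Let $\Omega=\{1,\dots,6\}$ and $E=\{1,2,3\}$, with securities $x_1=(1,1,1,0,0,0)$ and $x_2=(0,1,2,0,1,3)$. Take*

$$a=\tfrac1{10}(1,-2,1,0,0,0),\qquad b=\tfrac1{10}(0,0,0,2,-3,1).$$

*The construction gives $P=\frac1{10}(1,2,1,2,3,1)$ and*

$$\Pi_1=\{\{1,3,4,6\},\{2,5\}\},\qquad \Pi_2=\{\{1,3,5\},\{2,4,6\}\}.$$

*Each of the four cells values the securities at $(2/5,1)$, although the two signals together reveal whether $E$ occurred.*

The market in Example 1 meets the bound of Theorem 1 and still fails. We show next that no other choice of two securities would succeed.

### 4.3 The Exact Number of Securities

Distinguishability makes one of the equations for $a$ and $b$ redundant, which improves the bound by one. The natural design then matches it.

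**Theorem 2.** *If $\mathbf X$ is always informative on $E$, then its rank $r$ is at least $\min(|E|,|\bar E|)$. Moreover, some market with exactly $\min(|E|,|\bar E|)$ securities is always informative on $E$.*

*Proof.* Suppose $E$ and $\bar E$ each have at least $r+1$ states. Pick $\omega_0\in\bar E$ and a nonzero dependence $a$ supported in $E\cup\{\omega_0\}$, scaled so that $|a|$ sums to one. By Lemma 1, the distributions $|a|+a$ and $|a|-a$ value $\mathbf X$ equally. When the traders learn nothing, the join is $\{\Omega\}$ and Definition 2 applies to all distributions. These two therefore give the same probability to $E$, and hence to $\bar E$. Their probabilities for $\bar E$ are $|a(\omega_0)|\pm a(\omega_0)$, so $a(\omega_0)=0$.

Thus $E$ supports a nonzero dependence, and by symmetry so does $\bar E$. This is all that the proof of Theorem 1 needs to reach a contradiction.

For the second claim, let $S$ be a smallest set among $E$ and $\bar E$. For each $s\in S$, offer the Arrow-Debreu security that pays one in state $s$ and zero elsewhere. The values of these securities sum to the probability of $S$, so they distinguish $E$ under every signal structure.

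To check separability, let $\vec v$ be a consensus for $P$ under any $\Pi$. Averaging over one trader's cells gives $\vec v=\mathbb E_P[\mathbf X]$. If $P(S)=0$, then $\mathbf X$ vanishes on the support of $P$ and the consensus is correct. Otherwise some $s\in S$ has $v_s>0$, so every cell of positive probability, for every trader, contains $s$. Each trader then has a cell of probability one. The intersection of these cells also has probability one, so the pooled expectation is $\mathbb E_P[\mathbf X]=\vec v$. $\square$

An organizer who knows nothing about the signal structure can therefore do no better than to list the states on the smaller side of her event.

### 4.4 Complete Markets

A market is *complete* if its securities and the constant function one span $\mathbb R^\Omega$. By (1), the dependences are the orthogonal complement of this span. A market is thus complete exactly when it has no nonzero dependence.

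**Theorem 3** (Chen, Ruberry, and Wortman Vaughan [2]). *The securities $\mathbf X$ are always informative on every event if and only if they form a complete market.*

*Proof.* If there is a nonzero dependence $w$, scale it so that $|w|$ sums to one. By Lemma 1, $|w|+w$ and $|w|-w$ are distinct distributions that value $\mathbf X$ equally. They disagree on some event, and $\mathbf X$ fails to distinguish that event when the traders learn nothing.

If there is no nonzero dependence, then distinct distributions value $\mathbf X$ differently, since otherwise their difference would be one. Every event is therefore distinguished. In addition, two cells of positive probability in one trader's partition give distinct posteriors and hence distinct values. At a consensus, each trader must then have a cell of probability one. All individual and pooled posteriors equal the prior, so the consensus is correct. $\square$

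## 5 CONCLUSION

We proved the lower bound for always informative markets by reading a prior and two signals directly from a pair of dependences. If a market has a dependence inside an event and another outside it, two traders can jointly know whether the event occurred while neither has a reason to move a price. The same observation shows that exactly $\min(|E|,|\bar E|)$ securities are needed and characterizes complete markets.

These counts concern exact aggregation under every prior and signal structure, and the prior in the proof is tailored to the securities. It would be interesting to know how far the count falls when the organizer accepts a small error or can restrict the traders' prior.
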